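# Convergence to the critical wave in Fisher–KPP equations with nonlocal competition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study localized solutions of Fisher–KPP equations with nonlocal competition in any dimension, with local or anisotropic nonlocal dispersal. These equations generally have no comparison principle. We prove that the front follows the Bramson–Gärtner law up to a bounded error if and only if the competition kernel has a finite second moment, and we then find the exact asymptotics of the leading edge. We also prove that the solution converges, uniformly in space, to the critical traveling waves with a continuous direction-dependent shift. This holds for competition dominated by dispersal, for short-range competition of any shape, and for a nonperturbative class of positive definite kernels. In the last class the limiting wave can be non-monotone.

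## 1. Introduction

### 1.1 The problem and previous results

We consider nonnegative solutions on $\mathbb R^d$, $d\ge1$, of

$$\partial_tu=\mathcal Lu-u\,(\phi*u),\qquad \mathcal Lu=D\Delta u+J*u-mu,\qquad m=\int J-1. \tag{1}$$

This contains two standard models.

- For $D=1$ and $J=0$, it is the nonlocal Fisher–KPP equation $u_t=\Delta u+u(1-\phi*u)$.
- For $D=0$, it is a rescaling of the doubly nonlocal equation $u_t=\varkappa^+a^+*u-m_0u-\varkappa^-u\,(a^-*u)$ of Finkelshtein, Kondratiev and Tkachov [FKT]. Here $J=\varkappa^+a^+/(\varkappa^+-m_0)$ and $\phi=a^-$.

Under the condition $\phi\le J$, which gives a comparison principle, [FKT] constructs traveling waves and locates the front up to $o(t)$. Its final open problem asks for the exact behavior near the front and for convergence to the waves. It also asks what happens when $\phi\le J$ fails.

For **local competition**, the answer is known. For the Laplacian it is due to Bramson [Br] when $d=1$, and to Gärtner [Gä] and Roquejoffre, Rossi and Roussier-Michon [RRR] when $d\ge2$. For nonlocal dispersal on the line, see [Ai, Gr, Ro]. Roquejoffre and Zhang [RZ] recently treated even, compactly supported dispersal kernels in all dimensions. All these equations have a comparison principle.

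For **nonlocal competition**, the sharpest results concern $d=1$ and $J=0$.

- Waves were constructed in [BNPR, FZ], and the spreading speed was found in [HR].
- Penington [Pe] obtained the logarithmic delay. Bouin, Henderson and Ryzhik [BHR] located the front up to $O(1)$ for even kernels with $\int_R^\infty\phi\le CR^{-2-\varepsilon}$, and found larger delays for heavier power tails.
- Addario-Berry, Berestycki and Penington [ABP] proved convergence to $1$ behind the front for short-range kernels. They list convergence to the wave as open, even for compactly supported data, and record numerical evidence for it at short range.

For local parabolic equations without comparison, Avery and Scheel [AS] prove front selection under a spectral hypothesis, for open sets of data near a front. I know of no earlier theorem giving convergence to a wave from arbitrary localized data for (1).

### 1.2 Setting

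Define

$$\Lambda(\lambda)=D|\lambda|^2+\int J(y)e^{\lambda\cdot y}dy-m,\qquad \Omega=\operatorname{int}\{\Lambda<\infty\},\qquad \Gamma=\{\lambda\in\Omega:\lambda\cdot\nabla\Lambda(\lambda)=\Lambda(\lambda)\}.$$

We assume the following throughout. No symmetry is required.

- **(H1)** $D\ge0$ and $0\le J\in L^1$. If $D=0$, then $m>0$ and $J$ is bounded below by a positive constant near $0$.
- **(H2)** Every ray from the origin meets $\Gamma$.
- **(H3)** $\phi$ is a probability density, bounded below by a positive constant near $0$.
- **(H4)** $u_0\not\equiv0$ is continuous, and $0\le u_0\le Ce^{-\beta|x|}$ for some $\beta>\max_\Gamma|\lambda|$.

Hypothesis (H2) says that the minimal speed $c_*(\xi)=\min_{s>0}\Lambda(s\xi)/s$ is attained inside $\Omega$ for every unit vector $\xi$. It holds whenever $\{\Lambda<\infty\}$ is open, for instance if $J$ is zero, compactly supported, Gaussian or exponential. It excludes the boundary class called $\mathcal W_\xi$ in [FKT].

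Let $\Sigma_\lambda=\nabla^2\Lambda(\lambda)$ and $I(v)=\sup_\lambda(\lambda\cdot v-\Lambda(\lambda))$. The spreading set is

$$\Upsilon=\{I\le0\}=\{v: v\cdot\xi\le c_*(\xi)\text{ for all unit }\xi\}.$$

It contains $v_0=\nabla\Lambda(0)$ in its interior. For $v\ne v_0$, let $\hat\lambda(v)\in\Gamma$ be the value of $\nabla I$ at the point where the ray from $v_0$ through $v$ meets $\partial\Upsilon$. Choose $\hat\lambda(v_0)\in\Gamma$ arbitrarily. Put

$$\gamma=\frac{d+2}2,\qquad \zeta(t,x)=tI(x/t)+\gamma\log t,\qquad z_\lambda(t,x)=\lambda\cdot x-\Lambda(\lambda)t,\qquad W(s)=(1+s_+)e^{-s_+}.$$

The surface $\{\zeta=0\}$ lies inside $t\,\partial\Upsilon$, at normal distance $\frac{d+2}{2|\hat\lambda|}\log t+o(1)$. This is the Bramson–Gärtner position.

### 1.3 Results

The first theorem needs no relation between $\phi$ and $\mathcal L$. In particular, the state $1$ may be unstable.

**Theorem 1.**

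(a) *For large $t$, we have $u\le CW(\zeta)$ on $\{\zeta\le t^{2/3}\}$, and $u\le C(e^{-\zeta/2}+e^{-ct})$ everywhere.*

(b) *If $\int|y|^2\phi<\infty$, then $u\ge cW(\zeta)$ on $\{\zeta\le t^{2/3}\}$ for large $t$. Conversely, if $\liminf_{t\to\infty}\inf_{\zeta\le-R}u>0$ for some $R$, then $\int|y|^2\phi<\infty$.*

(c) *Suppose $\int|y|^2\phi<\infty$. Then*

$$Z(\lambda)=\lim_{t\to\infty}\int z_\lambda e^{z_\lambda}u\,dx$$

*exists, and is positive and continuous on $\Gamma$. With*

$$A(\lambda)=\frac{2Z(\lambda)}{(2\pi)^{d/2}(\det\Sigma_\lambda)^{1/2}\,\lambda\cdot\Sigma_\lambda\lambda},$$

*we have*

$$\lim_{s\to\infty}\ \limsup_{t\to\infty}\ \sup_{s\le\zeta\le\sqrt t}\left|\frac{u(t,x)}{\zeta e^{-\zeta}}-A(\hat\lambda(x/t))\right|=0 .$$

Write $\phi_\ell=\ell^{-d}\phi(\cdot/\ell)$.

**Theorem 2.** *Suppose $\int|y|^2\phi<\infty$, and that one of the following holds.*

(i) *$\phi\le J$.*

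(ii) *For every $\lambda\in\Gamma$, the function $\phi(y)e^{\lambda\cdot y/2+\varepsilon|y|}$ is integrable for some $\varepsilon>0$, and*

$$\int\phi(y)e^{\lambda\cdot y/2}\cos(\nu\cdot y)\,dy\ge0\qquad\text{for all }\nu\in\mathbb R^d.$$

(iii) *The kernel in (1) is replaced by $\phi_\ell$ with $\ell\le\ell_0$, where $\ell_0>0$ depends only on $\mathcal L$ and $\phi$.*

*Then for each $\lambda\in\Gamma$ there is a unique positive traveling wave $U_\lambda(z_\lambda)$ with $U_\lambda(-\infty)=1$ and $U_\lambda(s)\sim se^{-s}$ as $s\to+\infty$. For every $u_0$ satisfying (H4),*

$$\lim_{t\to\infty}\ \sup_{x\in\mathbb R^d}\Big|u(t,x)-U_{\hat\lambda(x/t)}\big(\zeta(t,x)-\log A(\hat\lambda(x/t))\big)\Big|=0. \tag{2}$$

The wave $U_\lambda(z_\lambda)$ moves in the direction $\xi=\lambda/|\lambda|$ at the minimal speed $c_*(\xi)$. Under (H2), case (i) solves the final open problem of [FKT], and cases (ii) and (iii) solve it without a comparison principle.

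For $u_t=\Delta u+u(1-\phi*u)$, the set $\Gamma$ is the unit sphere and (2) becomes

$$u(t,x)-U_{x/|x|}\Big(|x|-2t+\tfrac{d+2}2\log t-\log A(x/|x|)\Big)\longrightarrow0\quad\text{uniformly.}$$

Thus case (iii) settles the short-range problem recorded in [ABP] for localized data and all kernels of finite variance. By Theorem 1(b), finite variance is necessary for (2).

**Example.** Let $\phi$ be the Green function of $1-\ell^2\Delta$. Then (ii) holds whenever $\ell\max_\Gamma|\lambda|<2$. Indeed, $\int\phi\, e^{\sigma\cdot y}=(1-\ell^2\sigma\cdot\sigma)^{-1}$ has positive real part at $\sigma=\lambda/2+i\nu$.

In particular, (2) holds for $u_t=u_{xx}+u(1-\phi*u)$ with $\phi=e^{-|x|/\ell}/(2\ell)$ and any $\ell<2$. Here the wave solves $U''+2U'+U(1-V)=0$, $V-\ell^2V''=U$. The characteristic equation at $U=V=1$ is $(\sigma^2+2\sigma)(1-\ell^2\sigma^2)=1$. It has no purely imaginary root. For $\ell>1$ it has no positive root either, since for $\sigma>0$ its left side is less than $1-(\sigma^2+\sigma-1)^2$. So for $1<\ell<2$, all localized solutions converge to a wave that oscillates about $1$.

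I do not claim (2) for every kernel. Simulations suggest pulsating fronts for some long-range kernels (see [ABP]).

### 1.4 Method and credit

There are two main ideas. First, the coordinate $\zeta$ absorbs curvature, anisotropy and Gaussian decay, so that $\zeta e^{-\zeta}$ nearly solves the linearized equation along the whole front. This gives explicit barriers for the *linear* equation with potential $\phi*u$. Second, once the leading edge is known exactly, convergence reduces to a uniqueness theorem for entire solutions. We prove it by a weighted entropy in case (ii), and by a contraction in case (iii).

The view of the leading edge as a Dirichlet heat problem comes from [EvS, HNRR, NRR]. The quantity $Z$ is a deterministic analogue of the derivative martingale limit of [LS]. The local averages in Lemma 1 come from [HR], and our use of the Feynman–Kac formula is in the spirit of [Pe, ABP]. Reduction to a Liouville theorem is a standard strategy [BH, HNRR]. The entropy is Volterra's, which was used for steady states with positive definite competition in [JR, Po].

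## 2. Preliminaries

Write $V=\phi*u$ and $\langle y\rangle=(1+|y|^2)^{1/2}$. The Cauchy problem has a unique global nonnegative classical solution, by the usual fixed point argument and the bound $u\le e^t\|u_0\|_\infty$. An *entire solution* is a bounded nonnegative classical solution on $\mathbb R\times\mathbb R^d$.

### 2.1 Geometry

The set $\Omega$ is convex, and contains $0$ by (H2). On it,

$$\Sigma_\lambda=2D\,\mathrm{Id}+\int yy^TJ(y)e^{\lambda\cdot y}dy$$

is positive definite. Hence $\lambda\cdot\nabla\Lambda-\Lambda$, which equals $-1$ at $0$, has positive derivative along rays. So $\Gamma$ is a smooth compact hypersurface that meets each ray once.

By (H1), $\Lambda$ is superlinear, so $I$ is finite. It is convex and coercive, with minimum $I(v_0)=-1$. It is smooth on the open set $\nabla\Lambda(\Omega)$, and at $v=\nabla\Lambda(\lambda)$,

$$I(v)=\lambda\cdot v-\Lambda(\lambda),\qquad\nabla I(v)=\lambda,\qquad\nabla^2I(v)=\Sigma_\lambda^{-1}. \tag{3}$$

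We have $\Upsilon=\{v:\lambda\cdot v\le\Lambda(\lambda)\text{ for all }\lambda\in\Gamma\}$. At a boundary point, equality holds for some $\lambda\in\Gamma$, which forces $v=\nabla\Lambda(\lambda)$. Together with (3), this gives $\partial\Upsilon=\nabla\Lambda(\Gamma)$.

Fix $c_0>0$ so small that $\mathcal N=\{|I|\le c_0\}$ lies in $\nabla\Lambda(\Omega)$ and $0<|\nabla I|\le\beta$ on $\mathcal N$. Note that $\zeta$ is Lipschitz on each set $\{t\ge1,\ |x|\le Ct\}$.

### 2.2 Linear tools

For $\lambda\in\Omega$ let

$$L_\lambda f=D\Delta f-2D\lambda\cdot\nabla f+\int J(y)e^{\lambda\cdot y}\big(f(\cdot-y)-f\big)dy .$$

Then $e^{sL_\lambda}f=\mathbb Ef(\cdot-X_s^\lambda)$, where $X^\lambda$ is a Lévy process with mean $s\nabla\Lambda(\lambda)$ and covariance $s\Sigma_\lambda$ at time $s$. We write $X=X^0$.

The function $w=e^{z_\lambda}u$ solves $w_t=L_\lambda w-Vw$, and

$$w(t,x)=\mathbb E\Big[w(t-s,x-X^\lambda_s)\exp\Big(-\int_0^sV(t-r,x-X_r^\lambda)\,dr\Big)\Big]. \tag{4}$$

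For $\lambda=0$ we have $w=e^{-t}u$, and this is the Feynman–Kac formula. The general case follows by an exponential change of measure. In particular,

$$u\le Ce^{-z_\lambda}\qquad(\lambda\in\Omega,\ |\lambda|\le\beta). \tag{5}$$

We use the maximum principle in the following standard linear form. Let $q$ be continuous and bounded above on $[T,T']\times\mathbb R^d$, with $q(T)\le0$. If $q_t\le L_\lambda(q_+)+Cq$ holds classically on $\{q>0\}$, then $q\le0$.

### 2.3 Boundedness and persistence

**Lemma 1.** *The solution $u$ is bounded, positive for $t>0$, and uniformly continuous for $t\ge1$. The entire solutions form an equicontinuous family. They are bounded by a constant $M_0$, which can be chosen to work for all kernels $\phi_\ell$, $\ell\le1$.*

*Proof.* Let $\phi\ge\alpha>0$ on $B_{2r}$, and consider the equation with kernel $\phi_\ell$. Let $\tilde u(t,x)$ be the average of $u(t)$ over $B(x,r\ell)$. On this ball $V\ge\alpha|B_r|\tilde u(t,x)$, so

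$$\tilde u_t\le\mathcal L\tilde u-\alpha|B_r|\tilde u^2.$$

By comparison with the logistic ODE, $\tilde u$ is bounded. For entire solutions, $\tilde u\le1/(\alpha|B_r|)$. Hence integrals over unit balls are bounded, uniformly in $\ell\le1$.

The singular part of the law of $X_S$ has mass $0$ if $D>0$, and mass $e^{-(1+m)S}$ if $D=0$. Truncate the density of the remaining part and use (4). For every $\eta>0$, this gives $S_\eta$ and $C_\eta$ such that

$$u(t,x)\le\eta\|u(t-S_\eta)\|_\infty+C_\eta\int_{B(x,C_\eta)}u(t-S_\eta). \tag{6}$$

Taking $\eta=1/2$ proves the bounds.

By (H1), the law of $X_s$, $s>0$, dominates a positive multiple of Lebesgue measure on each ball. Positivity follows from (4).

For $D>0$, the continuity statements follow from parabolic estimates. For $D=0$, $u_t$ is bounded, and $\delta_yu=u(\cdot,\cdot+y)-u$ satisfies

$$\partial_t\delta_yu=-(m+V)\delta_yu+O(\|\delta_yJ\|_1+\|\delta_y\phi\|_1).$$

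This suffices because $m>0$. ∎

As a consequence,

$$u\le C\big(t^\gamma e^{-\zeta}+e^{-c_0t}\big)\qquad(t\ge1). \tag{7}$$

If $I(x/t)\le0$, this is boundedness. If $0\le I(x/t)\le c_0$, it is (5) with $\lambda=\nabla I(x/t)$. Otherwise use (5) with $\lambda=\nabla I(v')$, where $v'$ is the point of $\{I\le c_0\}$ nearest to $x/t$.

**Lemma 2.** *Given $M$, there are $S,S',\delta>0$ with the following property. If $0\le u\le M$ is a solution on $[t-S',t]$, and $\mu(t,x)=\inf_{B(x,\sqrt S)}u(t)$, then*

$$\mu(t,x)\ge\min\{\delta,\ \mu(t-S,x-Sv_0)\}.$$

*The same constants work for all $\phi_\ell$, $\ell\le1$.*

*Proof.* By the central limit theorem, choose $S$ and then $R$ so that

$$e^{S/2}\,\mathbb P\Big(|y-X_S+Sv_0|<\sqrt S,\ \sup_{s\le S}|X_s|<R\Big)\ge1\qquad\text{for all }|y|\le\sqrt S. \tag{8}$$

Let $Y$ have density $\phi_\ell$ and be independent of $X$. Choose $\eta$ and $R'$ so that

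$$e^SM\big(2\eta+\mathbb P(|X_s+Y|>R'-R)\big)\le\tfrac12\qquad(s\le S,\ \ell\le1).$$

Put $S'=S+S_\eta$.

Suppose that $u(t,x')\le\delta$ at a point $x'\in B(x,\sqrt S)$. By (4) and $V\le M$, the integral of $u(t-S')$ over any fixed ball about $x'$ is $O(\delta)$. For small $\delta$, (6) then gives $u(t-S)\le2\eta M$ on $B(x',R')$.

Since $u(t-S+s)\le e^S\,\mathbb Eu(t-S,\cdot-X_s)$ for $0\le s\le S$, we obtain $V\le1/2$ on $[t-S,t]\times B(x',R)$. Now (4) and (8) give $u(t,x')\ge\mu(t-S,x-Sv_0)$. ∎

## 3. Barriers along the whole front

### 3.1 Three auxiliary functions

If $\phi$ has finite variance, choose $\vartheta$ with $1\le\vartheta(y)\le\langle y\rangle^{1/4}$, $\vartheta(y)\to\infty$ as $|y|\to\infty$, and $\int\vartheta\langle y\rangle^2\phi<\infty$. For $s\ge0$ set

$$h(s)=\int\vartheta(y)\langle y\rangle\big(1+s/\langle y\rangle\big)^{-7/4}\phi(y)\,dy .$$

If the variance is infinite, set $h(s)=(1+s)^{-7/4}$.

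In both cases $h$ is decreasing and integrable, so $sh(s)\to0$. Also $(1+s)^{7/4}h(s)$ is nondecreasing. If $\phi$ has a third moment, then $h\le C(1+s)^{-7/4}$.

Put $\omega(s)=h(s_+)/(1+s_+)$. In the finite variance case, restricting the integral defining $h$ to $|y|>cs$ gives

$$\int_{|y|>cs}\phi=o(\omega(s))\quad\text{as }s\to\infty,\qquad\text{for every }c>0. \tag{9}$$

Let $g$ be smooth and nondecreasing, with $g(s)=1$ for $s\le0$ and $g(s)=s$ for $s\ge2$. With $N=30d$, define

$$k(t,s)=1+\int_0^\infty\min(g(s),\sigma)\,h(\sigma)e^{-\sigma/\sqrt t}d\sigma,\qquad j(t,s)=\big(g(s)t^{-2/3}\big)^N .$$

We allow $t=\infty$ in $k$, and write $k_\infty=k(\infty,\cdot)$. Then $1\le k\le k_\infty$, and $k_\infty(s)=o(s)$ as $s\to+\infty$. Also $k_t\ge0$, and $k_s,k_{ss}$ are bounded. For $s\ge2$ we have $k_{ss}=-he^{-s/\sqrt t}$. For $s\ge2$ and $1\le t<\infty$, the two monotonicity properties of $h$ give

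$$k-sk_s=1+\int_0^s\sigma h(\sigma)e^{-\sigma/\sqrt t}d\sigma\le C\min\{s^2h(s),\ t\,h(\sqrt t)\}. \tag{10}$$

For a function $a$ of one variable, let

$$\mathcal A_\lambda a(s)=D|\lambda|^2a''(s)+\int J(y)e^{\lambda\cdot y}\big[a(s-\lambda\cdot y)-a(s)+(\lambda\cdot y)\,a'(s)\big]dy .$$

Uniformly for $\lambda\in\nabla I(\mathcal N)$, $s\ge3$ and $1\le t\le\infty$,

$$|\mathcal A_\lambda g|\le Ce^{-cs},\qquad-\mathcal A_\lambda k\ge c\,h(s)e^{-s/\sqrt t}-Ce^{-cs}. \tag{11}$$

Indeed, $Je^{\lambda\cdot y}$ has a uniform exponential moment, so replacing $g(s)$ by $s$ everywhere costs $O(e^{-cs})$. After this replacement $k$ is concave, so the integrand has one sign. By (H1), either the diffusion term or the small jumps give the stated gain.

### 3.2 The main computation

For $a=a(t,s)$, write

$$\mathcal Pa=e^\zeta(\partial_t-\mathcal L)\big(a(t,\zeta)e^{-\zeta}\big).$$

We use the same notation when $a$ is multiplied by a function $b(x/t)$.

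**Lemma 3.** *Let $a\in\{g,k,j\}$, let $t$ be large and $0\le\zeta\le t^{3/4}$, and put $\lambda=\nabla I(x/t)$. Then*

$$\mathcal Pa=a_t-\mathcal A_\lambda a+\frac{\zeta a_s-a}t+O\Big(\frac{\log t}t\,a^*+\frac{1+a}{t^2}\Big),$$

*where $a^*=\sup_{|s-\zeta|\le\log^3t}(|a_s|+|a_{ss}|)$. If $b\in C_c^\infty(\mathbb R^d)$, then $\mathcal P(bg)=b\,\mathcal Pg+O_b(1/t)$.*

*Proof.* By (3),

$$\zeta_t=-\Lambda(\lambda)+\gamma/t,\qquad\nabla\zeta=\lambda,\qquad\nabla^2\zeta=\Sigma_\lambda^{-1}/t .$$

By convexity,

$$\zeta(t,x-y)\ge\zeta-\lambda\cdot y\qquad\text{for all }y. \tag{12}$$

Let $F(s)=a(t,s)e^{-s}$. Then (12) gives $e^\zeta F(\zeta(t,x-y))\le C(t+|y|)^Ne^{\lambda\cdot y}$. So the jumps with $|y|>\log^2t$ contribute $O(t^{-2})$ to $\mathcal Pa$. The same is true for their contribution to the other integrals below.

For $|y|\le\log^2t$, Taylor's formula gives

$$F(\zeta(t,x-y))=F(\zeta-\lambda\cdot y)+\frac{y\cdot\Sigma_\lambda^{-1}y}{2t}F'(\zeta-\lambda\cdot y)+e^{-\zeta+\lambda\cdot y}\,O\Big(\frac{\langle y\rangle^5(a+a^*)}{t^2}\Big).$$

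The terms of $\mathcal Pa$ without an explicit factor $1/t$ add up to

$$a_t-\mathcal A_\lambda a+(\lambda\cdot\nabla\Lambda-\Lambda)a_s,\qquad\text{where}\quad\lambda\cdot\nabla\Lambda-\Lambda=I(x/t)=\frac{\zeta-\gamma\log t}t .$$

In the terms with a factor $1/t$, use $e^{\zeta-\lambda\cdot y}F'(\zeta-\lambda\cdot y)=-a+O(\langle y\rangle a^*)$. These terms add up to

$$\frac at\Big(-\gamma+\tfrac12\operatorname{tr}(\Sigma_\lambda^{-1}\Sigma_\lambda)\Big)+O(a^*/t)=-\frac at+O(a^*/t).$$

This proves the first formula.

Expanding $b((x-y)/t)$ in the same way gives

$$\mathcal P(bg)-b\,\mathcal Pg=\frac gt\,\nabla b\cdot\Big(\nabla\Lambda(\lambda)-\frac xt\Big)+O_b\Big(\frac1t+\frac g{t^2}\Big).$$

The first term vanishes, because $\nabla\Lambda(\lambda)=x/t$. ∎

We deduce that there are $\eta\in(0,\frac12)$, $R$ and $T$ such that, in the region $\mathcal R=\{t\ge T,\ R\le\zeta\le t^{3/4}\}$,

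$$|\mathcal Pg|\le C\big(e^{-c\zeta}+t^{-1}\log t\big),\qquad\mathcal Pj\ge-Ct^{-2}, \tag{13}$$

$$\mathcal Pk\ge c\,h(\zeta)\ \text{ if }\zeta\le\eta\sqrt t,\qquad\mathcal Pk\ge-Ch(\sqrt t)\ \text{ if }\zeta\ge\eta\sqrt t . \tag{14}$$

The bound for $g$ follows from (11).

For $j$, we have $j_t+(\zeta j_s-j)/t=(N/3-1)j/t$ and $|\mathcal A_\lambda j|\le Cj/\zeta^2$. If $\zeta\ge t^{3/5}$, the first expression dominates all other terms, up to $O(t^{-2})$. If $\zeta\le t^{3/5}$, all terms are $O(t^{-2})$, because $N/15\ge2$.

For $k$, use (10) and (11). When $\zeta\le\eta\sqrt t$, the term $(k-\zeta k_s)/t$ is at most $C\eta^2h(\zeta)$, and the other errors are absorbed by $h(\zeta)\ge c\zeta^{-7/4}\ge ct^{-7/8}$. When $\zeta\ge\eta\sqrt t$, use the second bound in (10).

Estimates (13) and (14) persist if $R$ and $T$ are increased. Finally, put

$$\Theta(t)=\int_t^\infty h(\sqrt s)\,s^{-1/2}ds .$$

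Then $\Theta(t)\to0$, and $-\Theta'(t)g(\zeta)\ge\eta h(\sqrt t)$ in $\mathcal R\cap\{\zeta\ge\eta\sqrt t\}$.

### 3.3 Proof of Theorem 1(a)

Let $\overline a=(1-C_1\Theta)g+k+j$. Choose $C_1$ and $R$ large, and then $T$ large with $C_1\Theta(T)\le1/2$. By (13) and (14), $\mathcal P\overline a\ge1/t$ in $\mathcal R$. Hence

$$\overline u=K\big(\overline a(t,\zeta)e^{-\zeta}+e^{-c_0t}\big)$$

satisfies $(\partial_t-\mathcal L)\overline u\ge0$ in $\mathcal R$.

For large $K$, boundedness of $u$ gives $u\le\overline u$ on $\{\zeta\le R\}$ and on $\mathcal R\cap\{t=T\}$. On $\{\zeta\ge t^{3/4}\}$ the same inequality follows from (7), since there $j\ge t^{N/12}\ge t^\gamma$. By the maximum principle, $u\le\overline u$ for $t\ge T$. Together with boundedness, this gives (a). ∎

### 3.4 The lower bound in Theorem 1(b)

Assume finite variance. Split the convolution $\phi*u$ at $|y|=\zeta/(2\beta)$, and use part (a), (12) and (9). This gives

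$$V\le C\omega(\zeta)\qquad\text{on }\{\zeta\le t^{3/4}\},\ t\text{ large}. \tag{15}$$

Let $\underline a=(1+C_1\Theta)g-Kk-j$. When $C_1\Theta\le1$, (15) gives $V\underline a\le Ch(\zeta)$ in $\mathcal R$. For $\zeta\ge\eta\sqrt t$ this is at most $Ch(\sqrt t)$.

Choose $K$ large, then $C_1$ large, then $T$ large. By (13) and (14), $\mathcal P\underline a+V\underline a\le0$ in $\mathcal R$. Moreover, $\underline a\le0$ when $\zeta\le R$ or $\zeta\ge t^{3/4}$.

Since $u(T)$ is positive and continuous, $u\ge\varepsilon\underline ae^{-\zeta}$ at time $T$ for some $\varepsilon>0$. The maximum principle for the linear operator $\partial_t-\mathcal L+V$ extends this to all $t\ge T$. As $k\le k_\infty=o(\zeta)$, there is $R_1$ such that

$$u\ge c\,\zeta e^{-\zeta}\qquad\text{for }R_1\le\zeta\le t^{2/3},\ t\ge T. \tag{16}$$

Now let $\zeta(t,x)\le R_1$. Fix a large constant $R_2$ and then a large constant $T_2$, and assume $t>T_2$. Apply Lemma 2 successively at the points $(t_i,x_i)=(t-iS,\,x-iSv_0)$. Stop as soon as $t_i\le T_2$ or $\zeta(t_i,x_i)\ge R_2$. By the Lipschitz property, $\zeta\le R_2+C$ at the stopping point.

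In the first case, the stopping point lies in a fixed compact subset of $(0,\infty)\times\mathbb R^d$. Otherwise, $B(x_i,\sqrt S)$ lies in $\{R_1\le\zeta\le R_2+C\}$, where (16) applies. In both cases $\mu(t_i,x_i)\ge c$. Therefore $u(t,x)\ge\min(\delta,c)$. ∎

## 4. The amplitude of the leading edge

Fix $\lambda\in\Gamma$, and write

$$y=x-t\nabla\Lambda(\lambda),\qquad z=z_\lambda=\lambda\cdot y,\qquad w=e^zu,\qquad Z_t=\int zw\,dx .$$

The estimates below are uniform in $\lambda$.

Applying (5) at $\lambda+\mu$ for small $\mu$ gives $w\le Ce^{-\mu\cdot y+C|\mu|^2t}$. So $w$ decays exponentially in space, and

$$w\le Ce^{-c|y|^{1/3}}\qquad\text{for }|y|\ge t^{3/5}. \tag{17}$$

For large $t$ and $|y|\le t^{3/5}$, Taylor's formula and Theorem 1(a) give

$$\zeta=z+\frac{y\cdot\Sigma_\lambda^{-1}y}{2t}+\gamma\log t+O(t^{-1/5}),\qquad w\le Ct^{-\gamma}(1+\zeta_+)e^{-\zeta_-}e^{-c|y|^2/t}, \tag{18}$$

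where $\zeta_-=\max(-\zeta,0)$.

In this region $\lambda\cdot\nabla\zeta\ge c$ and $|\zeta|\le C(|y|+\log t)$. We may therefore integrate using $\zeta$ and the component of $y$ orthogonal to $\lambda$ as coordinates. The transverse integration gives a factor $t^{(d-1)/2}$, and $t^{(d-1)/2-\gamma}=t^{-3/2}$.

Finally, $\mathbb E\,\lambda\cdot X^\lambda_s=s\Lambda(\lambda)$, so

$$\frac d{dt}\int w\,dx=-\int wV\,dx,\qquad\frac d{dt}Z_t=-\int zwV\,dx. \tag{19}$$

### 4.1 Finite variance is necessary

Suppose that $u\ge\delta$ on $\{\zeta\le-R\}$ for large $t$. For a large constant $R'$, consider the slab

$$\{-R'-1\le\zeta\le-R',\ |y|\le\sqrt t\}.$$

Its volume is at least $ct^{(d-1)/2}$. On it, $V\ge c$ by (H3), and $w\ge ct^{-\gamma}$. So $\int wV\ge ct^{-3/2}$. Integrating the first identity in (19) from $t$ to $\infty$ gives $\int w\,dx\ge ct^{-1/2}$.

By (17) and (18), for small $\varepsilon$ the mass of $w$ outside

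$$E_t=\{z\ge\varepsilon\sqrt t,\ |y|\le\sqrt t/\varepsilon\}$$

is at most half of this lower bound. Thus $\int_{E_t}zw\ge c$.

On $\{z<0,\ |y|\le t^{3/5}\}$ we have $\zeta\le C(\log t+|y|^2/t)$. Hence (17) and (18) also give

$$\int_{z<0}|z|w\,dx\le Ct^{-3/2}\log^3t .$$

It follows that $Z_t$ is bounded below, and then from (19) that $\int^\infty\!\!\int z_+wV\,dx\,dt<\infty$. Consequently,

$$\int^\infty\inf_{E_t}V\,dt<\infty .$$

Let $\mathcal C=\{y':\lambda\cdot y'\ge|\lambda||y'|/2\}$ and $K=4/\varepsilon$. If $x\in E_t$, $y'\in\mathcal C$ and $K\sqrt t\le|y'|\le2K\sqrt t$, then $\zeta(t,x-y')\le-R$ for large $t$, by (18). So

$$\inf_{E_t}V\ge\delta\int_{\mathcal C\cap\{K\sqrt t\le|y'|\le2K\sqrt t\}}\phi(y')\,dy' .$$

Integrating in $t$ gives $\int_{\mathcal C}|y'|^2\phi<\infty$. Finitely many such cones cover $\mathbb R^d$. This completes the proof of Theorem 1(b). ∎

### 4.2 Proof of Theorem 1(c)

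From now on, $\phi$ has finite variance.

**Step 1: convergence of $Z_t$.** By (15), (17) and (18),

$$\int|z|wV\,dx\le Ct^{-3/2}\Big(\log t+\int_0^\infty s\,h(s)e^{-cs^2/t}ds\Big).$$

The right side is integrable at $t=\infty$, because $\int_0^\infty t^{-3/2}e^{-cs^2/t}dt=C/s$ and $h\in L^1$. So $Z_t\to Z$ uniformly on $\Gamma$, and $Z$ is continuous.

**Step 2: the diffusive limit.** Let $t_n\to\infty$ and $\lambda_n\to\lambda$ in $\Gamma$. Define

$$w_n(\tau,Y)=t_n^{(d+1)/2}\,\big(e^{z_{\lambda_n}}u\big)\big(t_n\tau,\ t_n\tau\nabla\Lambda(\lambda_n)+\sqrt{t_n}\,Y\big).$$

By (17) and (18), for $\tau$ in compact subsets of $(0,\infty)$, these functions are dominated by a fixed bounded, rapidly decaying function of $Y$. Along a subsequence they converge weak-$*$ to a function $w_\infty$ with

$$0\le w_\infty\le C\tau^{-\gamma}(\lambda\cdot Y)_+e^{-c|Y|^2/\tau}. \tag{20}$$

On compact subsets of $\{\tau>0,\ \lambda\cdot Y>0\}$, the rescaled potential satisfies $t_nV\le Ct_n\omega(c\sqrt{t_n})\to0$. Test the equation for $w_n$ against smooth functions, and apply Taylor's formula in the jump term. This shows that

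$$\partial_\tau w_\infty=\tfrac12\operatorname{tr}(\Sigma_\lambda\nabla^2w_\infty)\qquad\text{in }\{\lambda\cdot Y>0\}.$$

It also shows that the tested integrals are equicontinuous in $\tau$, so the weak convergence holds at each fixed $\tau$. By Step 1, $\int(\lambda\cdot Y)\,w_\infty(\tau,Y)\,dY=Z(\lambda)$.

Let $\mathsf p_\tau$ be the centered Gaussian density with covariance $\tau\Sigma_\lambda$, and let $\sigma^2=\lambda\cdot\Sigma_\lambda\lambda$. The Dirichlet heat kernel of the half-space is

$$\mathsf p_\tau(Y-Y')-\mathsf p_\tau\big(Y-Y'+2\sigma^{-2}(\lambda\cdot Y')\Sigma_\lambda\lambda\big).$$

Divided by $\lambda\cdot Y'$, it is bounded and continuous in $Y'$, and it tends to $2(\lambda\cdot Y)\mathsf p_\tau(Y)/(\sigma^2\tau)$ as $Y'\to0$.

By (20), the measures $(\lambda\cdot Y')w_\infty(\varepsilon,Y')\,dY'$ converge to $Z(\lambda)\delta_0$ as $\varepsilon\to0$. Representing $w_\infty$ from time $\varepsilon$ and letting $\varepsilon\to0$ gives

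$$w_\infty(\tau,Y)=\frac{2Z(\lambda)}{\sigma^2\tau}(\lambda\cdot Y)_+\,\mathsf p_\tau(Y). \tag{21}$$

**Step 3: pointwise convergence.** Let $Y_n\to Y$ with $\lambda\cdot Y>0$. For $0<\varepsilon<1/2$, put

$$\xi_n=\big(X^{\lambda_n}_{\varepsilon t_n}-\varepsilon t_n\nabla\Lambda(\lambda_n)\big)/\sqrt{t_n}.$$

By Doob's inequality, the rescaled path in (4) stays in a fixed compact subset of the open half-space with probability $1-O(\varepsilon)$. On that event $\int V=o(1)$. Hence

$$w_n(1,Y_n)=\mathbb E\,w_n(1-\varepsilon,Y_n-\xi_n)+O(\varepsilon)+o(1).$$

The law of $\xi_n$ converges to $\mathsf p_\varepsilon$ in total variation. To see this, split off from $X^{\lambda_n}$ an independent summand that does not depend on $n$. If $D>0$, take the Brownian part. If $D=0$, take a compound Poisson process with jump intensity $c\mathbf 1_{B_r}$. After rescaling, this summand converges in total variation to a nondegenerate Gaussian. (In the second case, condition on the number of jumps and use the local limit theorem for bounded densities.) The other summand converges weakly, so the sum converges in total variation.

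Letting $n\to\infty$ and then $\varepsilon\to0$ gives $w_n(1,Y_n)\to w_\infty(1,Y)$.

If $\eta\sqrt t\le\zeta\le\sqrt t$ and $\lambda=\hat\lambda(x/t)$, then $|y|\le C\sqrt t$. So (18) and (21) yield

$$u=\big(A(\hat\lambda(x/t))+o(1)\big)\,\zeta e^{-\zeta}\qquad\text{uniformly for }\eta\sqrt t\le\zeta\le\sqrt t . \tag{22}$$

In particular, $A>0$ by (16).

**Step 4: return to the front.** Fix $\varepsilon\in(0,1)$. Choose $b\in C_c^\infty$ with $|b-A\circ\hat\lambda|\le\varepsilon$ on $\mathcal N$, and put $q=u-b(x/t)g(\zeta)e^{-\zeta}$. We claim that for suitable $T$ and $K$,

$$|q|\le\big(2\varepsilon g(\zeta)+Kk(t,\zeta)\big)e^{-\zeta}+e^{-3\eta\sqrt t/2}\qquad(t\ge T). \tag{23}$$

For large $T$, this holds on $\{\eta\sqrt t\le\zeta\le2\eta\sqrt t\}$ by (22), and on $\{\zeta\ge2\eta\sqrt t\}$ by (7). For large $K$, it also holds on $\{\zeta\le R\}$ and at $t=T$.

In the remaining region $\{R\le\zeta\le\eta\sqrt t\}$, Lemma 3, (13) and (15) give

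$$|(\partial_t-\mathcal L)q|\le C_b\,h(\zeta)e^{-\zeta}.$$

By (13) and (14), applying $\partial_t-\mathcal L$ to the right side of (23) gives at least $(cK-C)h(\zeta)e^{-\zeta}$ there. For large $K$, the maximum principle proves (23).

Since $k\le k_\infty=o(\zeta)$ and $\varepsilon$ is arbitrary, (22) and (23) prove Theorem 1(c). ∎

## 5. Limiting fronts

Let $\lambda\in\Gamma$ and $z=z_\lambda$. A **$\lambda$-front** is an entire solution $U$ such that

$$\frac U{ze^{-z}}\to1\ \text{ uniformly as }z\to+\infty,\qquad\inf_{z\le R}U>0\ \text{ for every }R.$$

Suppose that $t_n\to\infty$, $\hat\lambda(x_n/t_n)\to\lambda$ and $\zeta(t_n,x_n)-\log A(\lambda)\to s\in\mathbb R$. By (3),

$$\zeta(t_n+t,x_n+x)-\zeta(t_n,x_n)\to z(t,x).$$

Lemma 1 and Theorem 1 then give, along a subsequence and locally uniformly,

$$u(t_n+t,x_n+x)\to U\big(t,\ x+s\lambda/|\lambda|^2\big)\qquad\text{for some $\lambda$-front }U. \tag{24}$$

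In particular, $\lambda$-fronts exist for every $\lambda\in\Gamma$.

For functions of $z$ we have the exact identity $(\partial_t-L_\lambda)\,a(z)=-(\mathcal A_\lambda a)(z)$. It gives a Phragmén–Lindelöf principle.

**Lemma 4.** *Let $f$ be continuous on $\mathbb R\times\mathbb R^d$ and bounded above on each set $\{z\le R'\}$, with $f_+=o(z)$ uniformly as $z\to+\infty$. Suppose that $f\le0$ on $\{z\le R\}$ for some $R\in\mathbb R$, and that $f_t\le L_\lambda(f_+)$ on $\{f>0\}$. Then $f\le0$.*

*Proof.* By (11), for a large constant $C$ the function $G=(g+k_\infty)(z+C)$ satisfies $(\partial_t-L_\lambda)G\ge c\,h(z+C)$ on $\{z\ge R\}$.

Let $f_1=f-\varepsilon G$. It is bounded above by some $C'>0$, and it is positive only in a strip $\{R\le z\le R'\}$. On $\{f_1>0\}$ we therefore have $\partial_tf_1\le L_\lambda((f_1)_+)-c'$ for some $c'>0$.

By the maximum principle, $f_1(t)\le C'-c'(t-t_0)$ for $t_0\le t\le t_0+C'/c'$. Since $t_0$ is arbitrary, $f_1\le0$. Now let $\varepsilon\to0$. ∎

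**Lemma 5.** *Every $\lambda$-front satisfies*

$$|e^zU-g(z)|\le Kk_\infty(z),\qquad cW(z)\le U\le CW(z).$$

*The constants do not depend on $U$ or $\lambda$. The same constants and the same $k_\infty$ work for all kernels $\phi_\ell$, $\ell\le1$.*

*Proof.* By (11), fix $R$ such that $-\mathcal A_\lambda k_\infty\ge ch$ and $|\mathcal A_\lambda g|\le h$ on $[R,\infty)$.

Since $U\le M_0$, Lemma 4 applies to $e^zU-g-Kk_\infty$ for large $K$. So $U\le CW$. By (9), $\phi_\ell*U\le C\omega(z)$ uniformly in $\ell\le1$, and hence $e^zU\,(\phi_\ell*U)\le Ch(z)$ for $z\ge R$. After increasing $K$, Lemma 4 also applies to $g-Kk_\infty-e^zU$.

This proves the first estimate, and it gives $U\ge cW$ on some set $\{z\ge R_1\}$.

Under the map $(t,x)\mapsto(t-S,x-Sv_0)$, the value of $z$ increases by $S(\Lambda(\lambda)-\lambda\cdot v_0)$. This lies in $[S,CS]$, by convexity of $\Lambda$ and $\Lambda(0)=1$. Iterating Lemma 2 as in §3.4 gives $U\ge c$ on $\{z\le R_1\}$. ∎

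## 6. The Liouville theorem

**Proposition 6.** *Under the hypotheses of Theorem 2:*

(a) *for each $\lambda\in\Gamma$ there is only one $\lambda$-front;*

(b) *the only entire solution with positive infimum is $1$.*

In proving (a), we take two $\lambda$-fronts $U$ and $\tilde U$ with potentials $V$ and $\tilde V$. Their difference $q=U-\tilde U$ satisfies

$$q_t=\mathcal Lq-Vq-\tilde U\,(\phi*q). \tag{25}$$

By Lemma 5 and (H3), $V,\tilde V\ge cW(z)$.

### 6.1 Case (i): dominated competition

The operator $\tilde Lf=D\Delta f+(J-\phi)*f-mf$ is a Markov generator. Every solution satisfies

$$(U-1)_t=\tilde L(U-1)-V(U-1).$$

If $\inf U>0$, then $\|U(t)-1\|_\infty\le Ce^{-c(t-t_0)}$ for all $t_0<t$. Letting $t_0\to-\infty$ proves (b).

For a front, $V\ge c$ on $\{U>1\}$. The same argument applied to $(U-1)_+$ gives $U\le1$, and likewise $\tilde U\le1$. The kernel $J(y)-\tilde U(t,x)\phi(y)$ in (25) therefore lies between $0$ and $J(y)$. So $q_t\le\mathcal L(q_+)$ on $\{q>0\}$.

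Lemma 4 now applies to $e^zq-M_0e^R$ for every $R\in\mathbb R$. Letting $R\to-\infty$ gives $q\le0$. By symmetry, $q=0$. ∎

### 6.2 Case (ii): positive definite competition

We use the following consequence of Young's inequality. Let $0\le\psi\in L^1$, let $\log\rho$ be $\varepsilon$-Lipschitz, and let $\rho f\in L^2$. Then

$$\Big|\int\rho^2f\,(\psi*f)-\int\rho f\,\big(\psi*(\rho f)\big)\Big|\le\int\psi(y)\big(e^{\varepsilon|y|}-1\big)dy\ \int\rho^2f^2 . \tag{26}$$

*Proof of (a).* Consider the relative entropy

$$H=U-\tilde U-\tilde U\log(U/\tilde U)\ge0 .$$

It is a convex, one-homogeneous function of $(U,\tilde U)$. Hence $H_U\mathcal LU+H_{\tilde U}\mathcal L\tilde U\le\mathcal LH$. Also $UH_U+\tilde UH_{\tilde U}=H$ and $UH_U=q$. Therefore

$$H_t\le\mathcal LH-\tilde VH-q\,(\phi*q).$$

Put $G=e^zH$, $f=e^{z/2}q$ and $\psi(y)=\phi(y)e^{\lambda\cdot y/2}$. The inequality becomes

$$G_t\le L_\lambda G-Q,\qquad Q=\tilde VG+f\,(\psi*f). \tag{27}$$

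By Lemma 5, $f$ is bounded and $H$ is comparable to $q^2/W$. So $\tilde VG\ge cf^2$.

By (ii) and Plancherel's theorem, convolution with $\psi$ defines a nonnegative quadratic form on real $L^2$. Thus (26) provides $\varepsilon>0$ such that

$$\int\chi\,Q\,dx\ge0\qquad\text{whenever $0<\chi\in L^1$ and $\log\chi$ is $2\varepsilon$-Lipschitz.} \tag{28}$$

Let $\chi_0=e^{-2\varepsilon|x|}$ and $\chi_s=\mathbb E\chi_0(\cdot+X_s^\lambda)$. Each $\chi_s$ is an average of translates of $\chi_0$, so (28) applies to it. Duhamel's formula for (27) gives, for all $t$ and all $S>0$,

$$\begin{aligned}\int\chi_0\,G(t)&\le\int\chi_S\,G(t-S)-\int_0^S\!\!\int\chi_s\,Q(t-s)\,dx\,ds\\&\le\int\chi_0(x)\,\mathbb E\,G(t-S,x-X_S^\lambda)\,dx .\end{aligned}$$

Hypothesis (ii) implies that $\phi$ has an exponential moment, so $k_\infty(z)\le C(1+z_+)^{1/4}$. By Lemma 5,

$$G\le Ce^z\ \text{ for }z\le0,\qquad G\le\frac{Ck_\infty^2}{1+z}\le C(1+z)^{-1/2}\ \text{ for }z\ge0 .$$

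Thus $G$ is bounded, and tends to $0$ uniformly as $|z|\to\infty$. On the other hand,

$$z(t-S,x-X^\lambda_S)=z(t,x)-\lambda\cdot(X_S^\lambda-\mathbb EX_S^\lambda).$$

By the central limit theorem, its absolute value tends to infinity in probability as $S\to\infty$. So $\int\chi_0G(t)=0$, and $U=\tilde U$.

*Proof of (b).* We first check that $\operatorname{Re}\hat\phi\ge0$. For a unit vector $\xi$, let $s_+\xi$ and $-s_-\xi$ be the two points of $\Gamma$ on the line $\mathbb R\xi$. The function $\sigma\mapsto\int\phi\,e^{\sigma\xi\cdot y}$ is bounded and analytic on the strip $-s_-/2\le\operatorname{Re}\sigma\le s_+/2$. Its real part is nonnegative on the boundary, and hence on the imaginary axis.

Let $U$ be entire with $\inf U>0$. Put $q=U-1$ and $H=U-1-\log U$. On the range of $U$, the function $H$ is uniformly convex and comparable to $q^2$. Since $U_t=L_0U-U(\phi*q)$,

$$H_t\le L_0H-2c\,\mathcal E(q)-q\,(\phi*q),\qquad\mathcal E(q)=D|\nabla q|^2+\int J(y)\big(q(\cdot-y)-q\big)^2dy .$$

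The quadratic form $\int\big(c\,\mathcal E(f)+f\,(\phi*f)\big)$ has the symbol

$$cD|\nu|^2+2c\int J(y)(1-\cos\nu\cdot y)\,dy+\operatorname{Re}\hat\phi(\nu).$$

This is continuous, positive, and bounded away from zero at infinity. So the form is at least $c'\|f\|_2^2$.

Take $\rho=e^{-\varepsilon\langle x\rangle}$. Then

$$\int\mathcal E(\rho q)\le2\int\rho^2\mathcal E(q)+C\varepsilon^2\int\rho^2q^2,\qquad\int\rho^2L_0H\le C\varepsilon\int\rho^2H .$$

Together with (26), this gives $\frac d{dt}\int\rho^2H\le-c''\int\rho^2H$ for small $\varepsilon$. Since $\int\rho^2H$ is bounded for $t\in\mathbb R$, it vanishes. ∎

### 6.3 Case (iii): short-range competition

In this subsection the kernel is $\phi_\ell$, constants are independent of $\ell\le1$ and $\lambda\in\Gamma$, and $\|\cdot\|$ is the supremum over space and time.

**Lemma 7.** *There are numbers $\varepsilon_\ell$, tending to $0$ as $\ell\to0$, such that any difference $q$ of two entire solutions satisfies $\|q-\phi_\ell*q\|\le\varepsilon_\ell\|q\|$.*

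*Proof.* It suffices to show, for each fixed $R$, that $\|\delta_yq\|\le o(1)\|q\|$ uniformly for $|y|\le R\ell$.

If $D>0$, then $|q_t-D\Delta q|\le C\|q\|$. So $\|\nabla q\|\le C\|q\|$, which is enough.

Let $D=0$. There is now no smoothing. We first claim that

$$\sup_U\ \sup_{|y|\le R\ell}\|\delta_yU\|\to0\qquad(\ell\to0), \tag{29}$$

where $U$ ranges over entire solutions.

Take $\ell_n\to0$ and corresponding entire solutions $U_n$. By translation invariance, it is enough to consider oscillations near the origin. Let $a_{n,R}(t)$ and $b_{n,R}(t)$ be the maximum and minimum of $U_n(t)$ on $\{|x|\le R\ell_n\}$. Let $s_n(t)=(J*U_n)(t,0)$.

These functions are uniformly bounded and uniformly Lipschitz. Along a subsequence they converge locally uniformly to $a_R$, $b_R$ and $s$, for every integer $R$. Let $a=\lim_{R\to\infty}a_R$ and $b=\lim_{R\to\infty}b_R$.

On $\{|x|\le R\ell_n\}$ we have $J*U_n=s_n+o(1)$ and

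$$b_{n,R+R'}-M_0\int_{|y|>R'}\phi\ \le\ \phi_{\ell_n}*U_n\ \le\ a_{n,R+R'}+M_0\int_{|y|>R'}\phi .$$

Evaluate the equation at the extremal points. Let $n$, then $R'$, then $R$ tend to infinity. In the sense of distributions, we obtain

$$a'\le s-(m+b)a,\qquad b'\ge s-(m+a)b .$$

On subtraction the quadratic terms cancel, leaving $(a-b)'\le-m(a-b)$. Since $a-b$ is nonnegative and bounded on $\mathbb R$, it vanishes. This proves (29).

Now let $q=U-\tilde U$, $\bar U=(U+\tilde U)/2$ and $\bar V=\phi_\ell*\bar U$. Then

$$q_t=J*q-(m+\bar V)q-\bar U\,(\phi_\ell*q).$$

By (29), $\bar U\le\bar V+m/2$ for small $\ell$. For $|y|\le R\ell$, applying $\delta_y$ and using (29) again gives

$$\partial_t|\delta_yq|\le-(m+\bar V)|\delta_yq|+(\bar V+m/2)\|\delta_yq\|+o(1)\|q\| .$$

Integrating from $t=-\infty$, we get

$$\|\delta_yq\|\le\frac{M_0+m/2}{M_0+m}\|\delta_yq\|+o(1)\|q\|,$$

as required. ∎

*Proof of (b).* Let $q=U-1$ and $p=q-\phi_\ell*q$. Then $q_t=L_0q-U(q-p)$. Since $\inf U>0$, the maximum principle, started at a time $t_0\to-\infty$, gives $\|q\|\le\|p\|\le\varepsilon_\ell\|q\|$. So $q=0$ for small $\ell$.

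*Proof of (a).* Let $q=U-\tilde U$, $p=q-\phi_\ell*q$ and $N_q=\sup|q|/W(z)<\infty$.

Lemma 7 gives $|p|\le\varepsilon_\ell N_q$. By (9), we also have $|p|\le N_q\cdot o(\omega(z))$ as $z\to+\infty$, uniformly in $\ell$. Combining these bounds,

$$|p|\le\varepsilon'_\ell\,N_q\,\omega(z),\qquad\text{with }\varepsilon'_\ell\to0\text{ as }\ell\to0.$$

Put $\mathcal M=\partial_t-\mathcal L+V+\tilde U$. By (25) and Lemma 5,

$$|\mathcal Mq|=\tilde U|p|\le C_2\,\varepsilon_\ell'N_q\,W\omega,\qquad\mathcal MU=\tilde UU\ge cW^2 .$$

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Set $Y_0=\chi(z)k_\infty(z)e^{-z}$. By (11), $\mathcal MY_0\ge cW\omega$ on $\{z\ge R\}$ for some $R$, and $\mathcal MY_0\ge-C$ everywhere. For a large constant $K$, the function $Y=Y_0+KU$ therefore satisfies

$$\mathcal MY\ge c_2W\omega,\qquad cW\le Y\le CW .$$

Let $\mu=\sup|q|/Y$, and suppose that $c_2\mu>C_2\varepsilon'_\ell N_q$. The nonnegative functions $\mu Y\pm q$ then satisfy $\mathcal M(\mu Y\pm q)\ge c'W\omega$ with $c'>0$. By Duhamel's formula over a unit time interval, they are bounded away from zero on each set $\{z\le R'\}$. Also $|q|/Y\to0$ as $z\to+\infty$. Hence $\sup|q|/Y<\mu$, a contradiction.

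It follows that $N_q\le C\mu\le C\varepsilon'_\ell N_q$. So $q=0$ once $\ell\le\ell_0(\mathcal L,\phi)$. ∎

## 7. Proof of Theorem 2

Space-time translations that preserve $z_\lambda$ map $\lambda$-fronts to $\lambda$-fronts. By Proposition 6(a), the $\lambda$-front is invariant under them. It is therefore a traveling wave $U_\lambda(z_\lambda)$. Any wave with the properties stated in Theorem 2 is a $\lambda$-front, which gives uniqueness.

We record three consequences of Lemmas 1 and 5.

1. $U_\lambda(s)\to0$ as $s\to+\infty$, uniformly in $\lambda$.
2. $U_\lambda(s)\to1$ as $s\to-\infty$, uniformly in $\lambda$. Indeed, if $s_n\to-\infty$, every limit of $U_{\lambda_n}(z_{\lambda_n}+s_n)$ is an entire solution with positive infimum, and Proposition 6(b) applies.
3. $(\lambda,s)\mapsto U_\lambda(s)$ is continuous. Indeed, if $\lambda_n\to\lambda$, every limit of the $\lambda_n$-fronts satisfies the bounds of Lemma 5, so it is the $\lambda$-front.

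To prove (2), take any $t_n\to\infty$ and $x_n\in\mathbb R^d$. Pass to a subsequence along which

$$\lambda_n=\hat\lambda(x_n/t_n)\to\lambda,\qquad s_n=\zeta(t_n,x_n)-\log A(\lambda_n)\to s\in[-\infty,+\infty].$$

By 1–3, $U_{\lambda_n}(s_n)\to U_\lambda(s)$. It remains to show that $u(t_n,x_n)$ has the same limit.

If $s$ is finite, this follows from (24). If $s=+\infty$, it follows from Theorem 1(a).

If $s=-\infty$, then $x_n/t_n\in\Upsilon$ for large $n$, and the Lipschitz property gives $\zeta(t_n+t,x_n+x)\to-\infty$ for each fixed $(t,x)$. By Theorem 1(b), every limit of $u(t_n+\cdot,x_n+\cdot)$ is an entire solution with positive infimum. By Proposition 6(b), it equals $1$. ∎

## References

[ABP] L. Addario-Berry, J. Berestycki, S. Penington, *Branching Brownian motion with decay of mass and the non-local Fisher–KPP equation*, Comm. Pure Appl. Math. 72 (2019); arXiv:1712.08098.

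[Ai] E. Aïdékon, *Convergence in law of the minimum of a branching random walk*, Ann. Probab. 41 (2013).

[AS] M. Avery, A. Scheel, *Universal selection of pulled fronts*, Comm. Amer. Math. Soc. 2 (2022); arXiv:2012.06443.

[BH] H. Berestycki, F. Hamel, *Generalized travelling waves for reaction-diffusion equations*, Contemp. Math. 446 (2007).

[BHR] E. Bouin, C. Henderson, L. Ryzhik, *The Bramson delay in the non-local Fisher–KPP equation*, Ann. Inst. H. Poincaré C 37 (2020); arXiv:1710.03628.

[BNPR] H. Berestycki, G. Nadin, B. Perthame, L. Ryzhik, *The non-local Fisher–KPP equation: travelling waves and steady states*, Nonlinearity 22 (2009).

[Br] M. Bramson, *Convergence of solutions of the Kolmogorov equation to travelling waves*, Mem. Amer. Math. Soc. 44 (1983).

[EvS] U. Ebert, W. van Saarloos, *Front propagation into unstable states: universal algebraic convergence towards uniformly translating pulled fronts*, Physica D 146 (2000).

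[FKT] D. Finkelshtein, Yu. Kondratiev, P. Tkachov, *Traveling waves and long-time behavior in a doubly nonlocal Fisher–KPP equation*, arXiv:1508.02215.

[FZ] J. Fang, X.-Q. Zhao, *Monotone wavefronts of the nonlocal Fisher–KPP equation*, Nonlinearity 24 (2011).

[Gä] J. Gärtner, *Location of wave fronts for the multi-dimensional K-P-P equation and Brownian first exit densities*, Math. Nachr. 105 (1982).

[Gr] C. Graham, *The Bramson correction for integro-differential Fisher–KPP equations*, Commun. Math. Sci. 20 (2022); arXiv:2005.04524.

[HNRR] F. Hamel, J. Nolen, J.-M. Roquejoffre, L. Ryzhik, *A short proof of the logarithmic Bramson correction in Fisher–KPP equations*, Netw. Heterog. Media 8 (2013).

[HR] F. Hamel, L. Ryzhik, *On the nonlocal Fisher–KPP equation: steady states, spreading speed and global bounds*, Nonlinearity 27 (2014); arXiv:1307.3001.

[JR] P.-E. Jabin, G. Raoul, *On selection dynamics for competitive interactions*, J. Math. Biol. 63 (2011).

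[LS] S. Lalley, T. Sellke, *A conditional limit theorem for the frontier of a branching Brownian motion*, Ann. Probab. 15 (1987).

[NRR] J. Nolen, J.-M. Roquejoffre, L. Ryzhik, *Convergence to a single wave in the Fisher–KPP equation*, Chin. Ann. Math. Ser. B 38 (2017).

[Pe] S. Penington, *The spreading speed of solutions of the non-local Fisher–KPP equation*, J. Funct. Anal. 275 (2018); arXiv:1708.07965.

[Po] C. Pouchol, *On the stability of the state 1 in the non-local Fisher–KPP equation in bounded domains*, C. R. Math. 356 (2018).

[Ro] J.-M. Roquejoffre, *The dynamics of front propagation in nonlocal reaction-diffusion equations*, arXiv:2204.12246.

[RRR] J.-M. Roquejoffre, L. Rossi, V. Roussier-Michon, *Sharp large time behaviour in N-dimensional Fisher–KPP equations*, Discrete Contin. Dyn. Syst. 39 (2019).

[RZ] J.-M. Roquejoffre, M. Zhang, *Large time behaviour in the multidimensional nonlocal Fisher–KPP equation*, arXiv:2609.32051.
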